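\documentclass[reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\ovl}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Adjoints by logarithmic differentiation]{Adjoints of rational composition operators\\ by logarithmic differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the formula of Hammond, Moorhouse, and Robbins for the
adjoint of a composition operator with rational symbol on $H^{2}$ by
factoring one polynomial and taking one logarithmic derivative. The
argument covers all rational symbols at once and makes no use of
contour integrals, residues, or the partial fraction theorem.
\end{abstract}

\maketitle

\section{Preliminaries}

We write $\D$ for the open unit disk and $H^{2}$ for the
\textit{Hardy space}, whose elements are the analytic functions on
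$\D$ with square-summable Taylor coefficients. It is a Hilbert space
under the inner product
\[
\Bigl\langle\sum a_{k}z^{k},\sum b_{k}z^{k}\Bigr\rangle
=\sum_{k=0}^{\infty}a_{k}\ovl{b_{k}}.
\]
For $z$ in $\D$, the \textit{reproducing kernel}
$K_{z}(w)=1/(1-\ovl{z}w)$ satisfies $\langle f,K_{z}\rangle=f(z)$ for
every $f$ in $H^{2}$. In particular, $K_{0}$ is the constant function
$1$.

An analytic map $\phi:\D\rightarrow\D$ induces the
\textit{composition operator} $C_{\phi}f=f\circ\phi$, and is called
its \textit{symbol}. By a classical theorem of Littlewood (see
\cite{cm}), $C_{\phi}$ is bounded on $H^{2}$. It therefore has an
adjoint, and
\begin{equation}\label{pair}
(C_{\phi}^{\ast}f)(z)=\langle C_{\phi}^{\ast}f,K_{z}\rangle
=\langle f,K_{z}\circ\phi\rangle.
\end{equation}
We shall need no other facts about $H^{2}$.

\section{Adjoints}

Explicit formulas for $C_{\phi}^{\ast}$ begin with a 1988 paper of
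Cowen \cite{c}, who settled the case of degree one by a computation
with reproducing kernels. We quote his result in the pointwise form
recorded in \cite{hmr}.

\begin{thm}[Cowen]\label{lfm}
If $\phi(w)=(aw+b)/(cw+d)$ is a nonconstant self-map of $\D$ and
$\sigma(z)=(\ovl{a}z-\ovl{c})/(\ovl{d}-\ovl{b}z)$, then for every $f$
in $H^{2}$
\[
(C_{\phi}^{\ast}f)(z)=\frac{(\ovl{ad}-\ovl{bc})z}
{(\ovl{a}z-\ovl{c})(\ovl{d}-\ovl{b}z)}\,f(\sigma(z))
+\frac{\ovl{c}}{\ovl{c}-\ovl{a}z}\,f(0).
\]
\end{thm}

In 2006, Mart\'{\i}n and Vukoti\'{c} \cite{mv} and Cowen and
Gallardo-Guti\'{e}rrez \cite{cg} applied (\ref{pair}) to rational
symbols of higher degree. The latter authors proposed describing the
adjoint as a weighted sum over the branches of an algebraic function.
Hammond, Moorhouse, and Robbins \cite[Theorem 7]{hmr} corrected that
description, proving that for every rational self-map $\phi$ of $\D$
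\begin{equation}\label{hmr}
(C_{\phi}^{\ast}f)(z)=\sum\frac{z\sigma^{\prime}(z)}{\sigma(z)}\,
f(\sigma(z))+\frac{f(0)}{1-\ovl{\phi(\infty)}z}.
\end{equation}
The sum runs over the branches of
$\sigma(z)=1/\ovl{\phi^{-1}(1/\ovl{z})}$, and the last term is read
as $0$ when $\phi(\infty)=\infty$. Their proof moves an integral from
the unit circle to the boundary of $\phi^{-1}(\D)$. It has three
cases, according as $|\phi(\infty)|$ is greater than, less than, or
equal to $1$.

The simplest earlier proof that we know is due to Bourdon and Shapiro
\cite[Section 2]{bs}. They write $K_{z}\circ\phi$ as a finite linear
combination of kernels and insert the result in (\ref{pair}). The
work lies in finding the combination. After checking that
$K_{z}\circ\phi$ has simple poles $w_{j}=1/\ovl{\sigma_{j}(z)}$ and a
finite limit at infinity, they expand it in partial fractions with
undetermined coefficients and rescale the fractions into kernels.
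Next they evaluate the coefficients as residues, which involve the
numbers $\phi^{\prime}(w_{j})$. Finally they introduce the reflected
map $\ovl{\phi(\ovl{w})}$ and differentiate implicitly to convert
these numbers into the weights in (\ref{hmr}). Elliott \cite{e} has
obtained a half-plane analogue of (\ref{hmr}) by contour integration.

We keep the plan of Bourdon and Shapiro, and the identity in Lemma
\ref{mainlem} below is equivalent to their expansion. Our
contribution is a derivation that omits all three of the steps just
described. The observation behind it is that, for $f=K_{w}$, every
term of (\ref{hmr}) has the form
\[
Lu=-\frac{z\,u^{\prime}(z)}{u(z)}
\]
for a simple function $u$. Since $L(uv)=Lu+Lv$, the sum in
(\ref{hmr}) should come from a product, and that product turns out to
be the factorization of a polynomial into linear factors.
Differentiating a factorization with respect to a parameter on which
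the roots depend is a classical device, familiar from Abel's theorem
on sums of integrals. (See \cite{k} for the history of that theorem.)
We are not aware of its earlier use for (\ref{hmr}).

\section{Linear fractional examples}

The general proof does not depend on this section, but its mechanism
is already visible in degree one. With $\phi$ and $\sigma$ as in
Theorem \ref{lfm}, pulling out the coefficient of $\ovl{w}$ gives
\begin{equation}\label{degone}
\frac{\ovl{cw+d}}{z}-\ovl{(aw+b)}
=\left(\frac{\ovl{c}}{z}-\ovl{a}\right)
\left(\ovl{w}-\frac{1}{\sigma(z)}\right).
\end{equation}
Holding $w$ fixed and applying $L$, we get
\[
K_{\phi(w)}(z)=\frac{\ovl{c}}{\ovl{c}-\ovl{a}z}
+\frac{z\sigma^{\prime}(z)}{\sigma(z)}\,K_{w}(\sigma(z)).
\]
By (\ref{pair}) the left side is $(C_{\phi}^{\ast}K_{w})(z)$, so this
is Theorem \ref{lfm} for $f=K_{w}$. The term containing $f(0)$ comes
from the leading coefficient.

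\begin{ex}
The symbol $\phi(w)=2w/(w+4)$ is used in \cite{hmr} to show that the
term containing $f(0)$ cannot be dropped. Here $\sigma(z)=(2z-1)/4$,
and (\ref{degone}) reads
\[
\frac{\ovl{w}+4}{z}-2\ovl{w}
=\left(\frac{1}{z}-2\right)\left(\ovl{w}-\frac{4}{2z-1}\right).
\]
The two factors account, in order, for the two terms of
\[
(C_{\phi}^{\ast}f)(z)=\frac{f(0)}{1-2z}
+\frac{2z}{2z-1}\,f\!\left(\frac{2z-1}{4}\right).
\]
At $z=1/2$ the first factor has a simple zero and the second a simple
pole, which explains why the singularities of the two terms cancel.
\end{ex}

\section{The main theorem}

We first fix the meaning of the symbols in (\ref{hmr}). Let
$\phi=p/q$ be a rational self-map of $\D$, written in lowest terms,
and let $n=\max(\deg p,\deg q)$. Constant maps are allowed: for them
$n=0$, and the sums and products below are empty. Let $a$ and $c$ be
the coefficients of $w^{n}$ in $p(w)$ and $q(w)$. They are not both
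zero, and $\phi(\infty)=a/c$. Thus the multiplier of $f(0)$ in
(\ref{hmr}), whether or not $\phi(\infty)$ is finite, is
\[
\chi(z)=\frac{\ovl{c}}{\ovl{c}-\ovl{a}z}.
\]

Call a point $z$ of $\D$ \textit{ordinary} if $z\neq0$ and
$1/\ovl{z}$ is neither $\phi(\infty)$ nor a critical value of $\phi$.
All but finitely many points of $\D$ are ordinary. For $z$ near an
ordinary point, the equation $\phi(w)=1/\ovl{z}$ has exactly $n$
distinct solutions, all finite, given by analytic local inverses
$\phi_{1}^{-1},\ldots,\phi_{n}^{-1}$ of $\phi$. The branches of
$\sigma$ and their weights are the analytic functions
\[
\sigma_{j}(z)=1/\ovl{\phi_{j}^{-1}(1/\ovl{z})}
\qquad\text{and}\qquad
\psi_{j}(z)=\frac{z\sigma_{j}^{\prime}(z)}{\sigma_{j}(z)}.
\]
Because $|\phi|\leq1$ on the closed disk, the solutions lie outside
it, and so $0<|\sigma_{j}(z)|<1$.

\begin{lemma}\label{mainlem}
For every ordinary point $z$ and every $w$ in $\D$,
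\begin{equation}\label{key}
\frac{1}{1-\ovl{\phi(w)}z}
=\chi(z)+\sum_{j=1}^{n}\frac{\psi_{j}(z)}{1-\ovl{w}\sigma_{j}(z)}.
\end{equation}
\end{lemma}

\begin{proof}
As a polynomial in $w$, the expression $q(w)/\ovl{z}-p(w)$ has degree
at most $n$ and vanishes at the $n$ distinct points
$1/\ovl{\sigma_{j}(z)}$. Its coefficient of $w^{n}$ is $c/\ovl{z}-a$.
Factoring it and taking conjugates, we have
\begin{equation}\label{factor}
\ovl{q(w)}\left(\frac{1}{z}-\ovl{\phi(w)}\right)
=\left(\frac{\ovl{c}}{z}-\ovl{a}\right)
\prod_{j=1}^{n}\left(\ovl{w}-\frac{1}{\sigma_{j}(z)}\right).
\end{equation}
Fix $w$ in $\D$. Near the given ordinary point, each factor is
analytic in $z$. None vanishes, because $q(w)\neq0$ and
$|\phi(w)|<1<|1/z|$. We may therefore apply $Lu=-zu^{\prime}/u$,
which turns products into sums and constants into $0$. Since
\[
L\left(\frac{\alpha}{z}-\beta\right)=\frac{\alpha}{\alpha-\beta z}
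\qquad\text{and}\qquad
L\left(\ovl{w}-\frac{1}{\sigma_{j}}\right)
=\frac{-z\sigma_{j}^{\prime}/\sigma_{j}^{2}}{\ovl{w}-1/\sigma_{j}}
=\frac{\psi_{j}}{1-\ovl{w}\sigma_{j}},
\]
the result is (\ref{key}).
\end{proof}

\begin{thm}[Hammond, Moorhouse, and Robbins]\label{main}
Let $\phi$ be any rational self-map of $\D$ and let $f$ belong to
$H^{2}$. At every ordinary point $z$,
\[
(C_{\phi}^{\ast}f)(z)=\sum_{j=1}^{n}\psi_{j}(z)f(\sigma_{j}(z))
+\frac{f(0)}{1-\ovl{\phi(\infty)}z},
\]
where the last term is $0$ if $\phi(\infty)=\infty$. The finitely
many other points of $\D$ are removable singularities of the right
side, and once they are removed the formula holds throughout $\D$.
\end{thm}

\begin{proof}
The complex conjugate of (\ref{key}) says that
\[
K_{z}\circ\phi=\ovl{\chi(z)}\,K_{0}
+\sum_{j=1}^{n}\ovl{\psi_{j}(z)}\,K_{\sigma_{j}(z)}.
\]
Substituting this in (\ref{pair}) gives the formula. The last
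assertion holds because $C_{\phi}^{\ast}f$ is analytic on $\D$.
\end{proof}

The value $\phi(\infty)$ enters only through the leading coefficient
in (\ref{factor}), so its position relative to the unit circle plays
no part. That coefficient is independent of $z$ exactly when
$\phi(\infty)=\infty$. This accounts for Corollary 8 of \cite{hmr},
according to which the adjoint then consists of the weighted sum
alone.

\section{Further examples}

We close by writing out the factorization (\ref{factor}) for two
symbols whose adjoints are computed in \cite{hmr}.

\begin{ex}
For $\phi(w)=w^{m}$ with $m\geq1$, the numbers $\sigma_{j}(z)$ are
the $m$th roots of $z$, and
\[
\frac{1}{z}-\ovl{w}^{\,m}
=-\prod_{j=1}^{m}\left(\ovl{w}-\frac{1}{\sigma_{j}(z)}\right).
\]
The leading coefficient is constant and each $\psi_{j}$ equals $1/m$.
Hence $(C_{\phi}^{\ast}f)(z)$ is the average of $f$ over the $m$th
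roots of $z$, as was found earlier in \cite{mv} and \cite{m}.
\end{ex}

\begin{ex}
The symbol
\[
\phi(w)=\frac{w^{2}-6w+9}{w^{2}-10w+13}
\]
is attributed in \cite{hmr} to Bourdon. It has $\phi(\infty)=1$, the
case that requires an additional dilation argument there. Let $t_{1}$
and $t_{2}$ be the two square roots of $3-2z$. Then
\[
\frac{\ovl{w}^{2}-10\ovl{w}+13}{z}-(\ovl{w}^{2}-6\ovl{w}+9)
=\left(\frac{1}{z}-1\right)
\prod_{j=1}^{2}\left(\ovl{w}-\frac{3t_{j}+1}{t_{j}-1}\right),
\]
so $\sigma_{j}=(t_{j}-1)/(3t_{j}+1)$. Since
$t_{j}^{\prime}=-1/t_{j}$, Theorem \ref{main} gives
\[
(C_{\phi}^{\ast}f)(z)=\frac{f(0)}{1-z}
-\sum_{j=1}^{2}\frac{4z}{t_{j}(t_{j}-1)(3t_{j}+1)}\,
f\!\left(\frac{t_{j}-1}{3t_{j}+1}\right).
\]
The relation $t_{j}^{2}=3-2z$ converts this into the expression in
Example 5 of \cite{hmr}.
\end{ex}

\begin{thebibliography}{9}

\bibitem{bs} P. S. Bourdon and J. H. Shapiro, Adjoints of rationally
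induced composition operators, \textit{J. Funct. Anal.}, \textbf{255}
(2008), 1995--2012. arXiv:0801.1844.

\bibitem{c} C. C. Cowen, Linear fractional composition operators on
$H^{2}$, \textit{Integral Equations Operator Theory}, \textbf{11}
(1988), 151--160.

\bibitem{cg} C. C. Cowen and E. A. Gallardo-Guti\'{e}rrez, A new
class of operators and a description of adjoints of composition
operators, \textit{J. Funct. Anal.}, \textbf{238} (2006), 447--462.

\bibitem{cm} C. C. Cowen and B. D. MacCluer, \textit{Composition
Operators on Spaces of Analytic Functions}, CRC Press, Boca Raton,
1995.

\bibitem{e} S. Elliott, Adjoints of composition operators on Hardy
spaces of the half-plane, arXiv:0810.2184, 2008.

\bibitem{hmr} C. Hammond, J. Moorhouse, and M. E. Robbins, Adjoints
of composition operators with rational symbol, \textit{J. Math. Anal.
Appl.}, \textbf{341} (2008), 626--639. Numbering follows
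arXiv:0705.0488.

\bibitem{k} S. L. Kleiman, What is Abel's theorem anyway?, in
\textit{The Legacy of Niels Henrik Abel} (O. A. Laudal and R. Piene,
eds.), Springer, Berlin, 2004, 395--440.

\bibitem{mv} M. J. Mart\'{\i}n and D. Vukoti\'{c}, Adjoints of
composition operators on Hilbert spaces of analytic functions,
\textit{J. Funct. Anal.}, \textbf{238} (2006), 298--312.

\bibitem{m} J. N. McDonald, Adjoints of a class of composition
operators, \textit{Proc. Amer. Math. Soc.}, \textbf{131} (2003),
601--606.

\end{thebibliography}

\end{document}
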